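\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notion}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Opposites of non-simple $C^*$-algebras]{An AH algebra of real rank zero which is not isomorphic to its opposite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that a $C^*$-algebra covered by a K-theoretic classification theorem need not be isomorphic to its opposite. We construct a unital AH algebra of real rank zero and stable rank one, with three-dimensional building blocks, which is not stably isomorphic to its opposite, even after tensoring with $\mathcal{Z}$ or $\mathcal{O}_\infty$. Then we give $\mathcal{Z}$-stable examples with exactly one nontrivial ideal, among them an extension of two UCT Kirchberg algebras. For nuclear $\mathcal{O}_\infty$-stable algebras with UCT simple subquotients, we prove that no example has both real rank zero and finitely many ideals. None of our examples has an untwisted groupoid model or a real form.
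\end{abstract}

\maketitle

\section*{Introduction}

The opposite algebra $A^{\op}$ is a natural test for any invariant of a $C^*$-algebra $A$, since the two algebras have the same ordered K-theory, the same traces and the same Cuntz semigroup. Connes constructed a factor which is not isomorphic to its opposite \cite{Co}. Simple separable $C^*$-algebras with this property were found by Phillips \cite{P2}, and exact ones by Phillips and Viola \cite{PV}. They have real rank zero and stable rank one, but they are not nuclear. The simple nuclear examples of Farah and Hirshberg \cite{FH} are nonseparable and use a set-theoretic hypothesis. Separable nuclear examples occur among continuous trace algebras \cite{P1}, where the obstruction lies in the cohomology of the spectrum. We know of no published separable nuclear example which has real rank zero, or which has only finitely many ideals.

For simple algebras, classification excludes this phenomenon: a unital, simple, separable, nuclear, $\mathcal{Z}$-stable $C^*$-algebra satisfying the UCT is isomorphic to its opposite. Classifiable simple algebras even have untwisted groupoid models, by \cite{Sp,CFH} in the purely infinite case and by recent work of Ivanov and Raad \cite{IR} in the stably finite case. This is a stronger property, as Buss and Sims observed \cite{BS}. Two basic classes of non-simple algebras are also classified by K-theory, namely the AH algebras of real rank zero with slow dimension growth \cite{DG} and the extensions of stable UCT Kirchberg algebras \cite{R}. We ask whether these algebras are isomorphic to their opposites, and we show that the answer is negative for both classes.

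\begin{theorem}\label{thmA}
There is a unital AH algebra $A$ of real rank zero and stable rank one, built from matrix algebras over one finite complex of dimension three, such that none of $A$, $A\otimes\mathcal{Z}$ and $A\otimes\mathcal{O}_\infty$ is stably isomorphic to its opposite.
\end{theorem}

The starting point is the classical fact that complex conjugation reverses the Bott element. Consequently, it changes the sign of exactly one of the two Bockstein operations in mod-$p$ K-theory. In the absence of ideals, this sign can be absorbed by a change of basis. We use the ideals of $A$ to forbid every such change.

The device of recording mod-$p$ information in a sequence of ideals goes back to the examples of Gong \cite{G} and of Dadarlat and Loring \cite{DL}. The closest earlier work is that of Dadarlat and Eilers \cite{DE}, who found two algebras of real rank zero whose ordered total K-theories are distinguished only by the Bockstein operations. As far as we know, the connection with opposite algebras has not been made.

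The same sign appears in the exponential map of an extension. If we give up real rank zero, one ideal is therefore enough.

\begin{theorem}\label{thmB}
There is an extension of one stable UCT Kirchberg algebra by another which has exactly one nontrivial ideal and is not stably isomorphic to its opposite. There is also a stably finite, separable, nuclear, $\mathcal{Z}$-stable example with exactly one nontrivial ideal, whose ideal and quotient satisfy the UCT.
\end{theorem}

Then we show that, in the purely infinite case, the features of these two theorems cannot be combined.

\begin{theorem}\label{thmC}
Let $A$ be a separable, nuclear, $\mathcal{O}_\infty$-stable $C^*$-algebra of real rank zero with finitely many ideals, whose simple subquotients satisfy the UCT. If $A$ is stable or unital, then $A\cong A^{\op}$.
\end{theorem}

We also show that the dimension in Theorem \ref{thmA} cannot be lowered. We do not treat the existence of a simple separable nuclear example. Such an algebra would have to lie outside the classifiable class, and our obstruction does not apply to it.

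Section 1 fixes the notation, and Section 2 describes the action of anti-linear maps on K-theory. We prove Theorem \ref{thmA} in Section 3 and Theorem \ref{thmB} in Section 4. Section 5 contains the positive results and the consequences for groupoid models and real forms.

\section{Preliminaries}

\begin{notion}
Ideals are closed and two-sided. We write $\mathcal{K}$ for the compact operators and $\Z_n$ for $\Z/n\Z$. Throughout the paper, $p$ is a fixed odd prime. For a pointed compact space $Y$, we denote by $C_0(Y)$ the algebra of continuous functions vanishing at the base point.
\end{notion}

\begin{notion}\label{conj}
({\bf The conjugate algebra}) Let $\bar A$ be the $*$-ring $A$ with conjugated scalar multiplication. The map $a\mapsto a^*$ is an isomorphism $A^{\op}\cong\bar A$. Hence $A\cong A^{\op}$ if and only if $A$ has an \emph{anti-linear automorphism}, by which we mean a conjugate-linear bijection preserving products and adjoints. In this case we call $A$ \emph{self-opposite}. Since $\mathcal{K}$ is self-opposite, $A$ is stably isomorphic to $A^{\op}$ if and only if $A\otimes\mathcal{K}$ is self-opposite.
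\end{notion}

\begin{notion}\label{modn}
({\bf K-theory with coefficients} \cite{S,DG}) We take $\K_1(A)=\K_0(C_0(\R)\otimes A)$, and we denote the Bott isomorphism by
$$
b:\K_j(A)\to \K_j(C_0(\R^2)\otimes A),\qquad j=0,1.
$$
For $n\geq 2$, let $W_n$ be a circle with a disc glued on along a map of degree $n$, and with base point on the circle. Restriction to the circle gives an extension
\begin{equation}\label{moore}
0\to C_0(\R^2)\xrightarrow{\ \iota\ }C_0(W_n)\xrightarrow{\ r\ }C_0(\R)\to 0 .
\end{equation}
Set $\K_j(A;\Z_n)=\K_j(C_0(W_n)\otimes A)$ and define
\begin{align*}
\rho^j=\iota_*\circ b&:\ \K_j(A)\to\K_j(A;\Z_n),\\
\beta^0=r_*&:\ \K_0(A;\Z_n)\to\K_1(A),\\
\beta^1=b^{-1}\circ r_*&:\ \K_1(A;\Z_n)\to\K_0(A).
\end{align*}
In the last line, $\K_1(C_0(\R)\otimes A)$ is read as $\K_0(C_0(\R^2)\otimes A)$. These maps are natural for $*$-homomorphisms, and the sequence
\begin{equation}\label{bock}
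\K_j(A)\xrightarrow{n}\K_j(A)\xrightarrow{\rho^j}\K_j(A;\Z_n)\xrightarrow{\beta^j}\K_{1-j}(A)\xrightarrow{n}\K_{1-j}(A)
\end{equation}
is exact. We will use the operations
$$
d^j=\rho^{1-j}\circ\beta^j:\ \K_j(A;\Z_p)\to\K_{1-j}(A;\Z_p).
$$
By \eqref{bock}, the group $\K_j(C_0(\R^k);\Z_p)$ is $\Z_p$ if $j\equiv k \pmod 2$, and is zero otherwise.
\end{notion}

\begin{notion}\label{goodearl}
({\bf Goodearl algebras}) Let $Y$ be a pointed connected finite complex, let $(y_n)$ be a sequence in $Y$ all of whose tails are dense, and let $k_n\geq2$ be integers. Consider an inductive system with connecting maps
\begin{gather*}
\gamma_n: M_{s_n}(C(Y))\to M_{k_ns_n}(C(Y)),\\
\gamma_n(a)=\mathrm{diag}(a,a(y_n),\dots,a(y_n)),
\end{gather*}
where the evaluation is repeated $k_n-1$ times. Its limit $D$ is unital and simple, and it has real rank zero and stable rank one \cite{Go}. It also has a tracial state, which is faithful by simplicity.

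The inclusions of $C_0(Y)$ and $\C1$ into $C(Y)$ split each K-group of $C(Y)$, with or without coefficients, into two summands. Every point evaluation is homotopic to evaluation at the base point. Hence $\gamma_n$ induces the identity on the $C_0(Y)$-summand and multiplication by $k_n$ on the $\C$-summand. In particular, if $p$ divides every $k_n$, then
$$
\K_j(D;\Z_p)\cong\K_j(C_0(Y);\Z_p).
$$
This isomorphism is induced by the embedding of $C_0(Y)$ in the upper left corner of any stage, and it does not depend on the stage. It commutes with $d^0$ and $d^1$.
\end{notion}

\section{Anti-linear maps and K-theory}

Let $\sigma:A\to B$ be a conjugate-linear map preserving products and adjoints. Applied pointwise, it gives a map of the same kind from $C_0(Y,A)$ to $C_0(Y,B)$ for every space $Y$. Applied entrywise to projections, it induces homomorphisms $\sigma_*$ on all the groups in \ref{modn}. These homomorphisms respect composition. They commute with every map that comes from a continuous map of coefficient spaces, and in particular with $\iota_*$ and $r_*$.

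The following lemma is standard.

\begin{lemma}\label{bott}
We have $\sigma_*\circ b=-b\circ\sigma_*$.
\end{lemma}

\begin{proof}
Passing to suspensions and unitizations, we may assume that $j=0$ and that $A$, $B$ and $\sigma$ are unital. Let $L\in M_2(C(S^2))$ be the Bott projection, with $L(\infty)=e_{11}$. For a projection $q\in M_k(A)$ we have $b[q]=[L\otimes q]-[e_{11}\otimes q]$. Therefore
$$
\sigma_*b[q]=[\bar L\otimes\sigma(q)]-[e_{11}\otimes\sigma(q)],
$$
where $\bar L$ is the entrywise conjugate of $L$. Conjugate line bundles have opposite first Chern classes, so
$$
[\bar L]-[e_{11}]=-([L]-[e_{11}])\quad\text{in }\K_0(C_0(\R^2)).
$$
Tensoring this identity with $\sigma(q)$ gives $\sigma_*b[q]=-b[\sigma(q)]$.
\end{proof}

\begin{proposition}\label{signs}
We have
$$
\sigma_*\rho^j=-\rho^j\sigma_*,\qquad \sigma_*\beta^0=\beta^0\sigma_*,\qquad \sigma_*\beta^1=-\beta^1\sigma_* .
$$
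Consequently, $\sigma_*d^0=-d^0\sigma_*$ and $\sigma_*d^1=d^1\sigma_*$.
\end{proposition}

\begin{proof}
Each of $\rho^0$, $\rho^1$ and $\beta^1$ contains exactly one factor $b^{\pm1}$, while $\beta^0$ contains none. Apply Lemma \ref{bott}.
\end{proof}

\begin{proposition}\label{sixsigns}
Let $\sigma$ be an anti-linear automorphism of $A$ and let $I$ be an ideal with $\sigma(I)=I$. Then $\sigma_*$ anticommutes with the exponential map $\K_0(A/I)\to\K_1(I)$, and it commutes with the other five maps of the six-term exact sequence.
\end{proposition}

\begin{proof}
We use the unitary picture of $\K_1$. Its identification with the picture in \ref{modn}, and also the index map, are defined by lifting $u\oplus u^*$ to a unitary $w$ and forming
$$
[w(1\oplus0)w^*]-[1\oplus0].
$$
This construction commutes with $\sigma$. So do the four maps induced by $I\to A$ and $A\to A/I$. Up to a fixed sign, the exponential map sends $[q]$ to $[\exp(2\pi i h)]$, where $h$ is a self-adjoint lift of $q$. It remains to note that $\sigma(\exp(2\pi ih))=\exp(-2\pi i\sigma(h))$.
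\end{proof}

\section{An example of real rank zero}

In this section, we first find six $*$-homomorphisms whose kernels in mod-$p$ K-theory cannot all be preserved by an anti-linear symmetry. Then we record these kernels in the ideal structure of an AH algebra.

\begin{notion}\label{V}
Let $Y=W_p\vee\Sigma W_p$, where $\Sigma$ denotes reduced suspension. It is a connected finite complex of dimension three. Put
$$
B_0=C_0(W_p),\qquad B_1=C_0(\R)\otimes B_0,\qquad B=B_0\oplus B_1=C_0(Y).
$$
Then $\K_j(B_j)=\Z_p$ and $\K_{1-j}(B_j)=0$. By \eqref{bock}, both maps in
$$
\K_{1-j}(B_j;\Z_p)\xrightarrow{\ \beta^{1-j}\ }\K_j(B_j)\xrightarrow{\ \rho^j\ }\K_j(B_j;\Z_p)
$$
are isomorphisms. Hence
$$
V_j:=\K_j(B;\Z_p)=\K_j(B_j;\Z_p)\oplus\K_j(B_{1-j};\Z_p)
$$
is a two-dimensional vector space over $\Z_p$, and both $d^0:V_0\to V_1$ and $d^1:V_1\to V_0$ are nonzero.
\end{notion}

\begin{lemma}\label{eta}
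For $j=0,1$, there is a $*$-homomorphism $\eta_j:B_{1-j}\to M_2(B_j)$ which induces an isomorphism on $\K_j(\,\cdot\,;\Z_p)$.
\end{lemma}

\begin{proof}
We use the six-term sequences, with coefficients in $\Z_p$, of \eqref{moore} and of its suspension
$$
0\to C_0(\R^3)\xrightarrow{\id\otimes\iota}B_1\xrightarrow{\id\otimes r}C_0(\R^2)\to0 .
$$

Let $\eta_0$ be the composition
$$
B_1\xrightarrow{\id\otimes r}C_0(\R^2)\xrightarrow{\ \iota\ }B_0\subset M_2(B_0).
$$
On $\K_0(\,\cdot\,;\Z_p)$, the first map is injective because $\K_0(C_0(\R^3);\Z_p)=0$, and the second is surjective because $\K_0(C_0(\R);\Z_p)=0$. The three groups have order $p$, so both maps are bijective.

Next, identify $\R$ with $\mathbb{T}\setminus\{1\}$ and $\R^3$ with $SU(2)\setminus\{1\}$. Functional calculus defines a $*$-homomorphism
$$
u:C_0(\R)\to M_2(C_0(\R^3)),\qquad u(f)(g)=f(g).
$$
It sends the generator of $\K^1(\mathbb{T})$ to the class of the inclusion $SU(2)\to U(2)$, which generates $\K^1(S^3)$. Thus $u$ induces isomorphisms on K-theory, and by \eqref{bock} it does so with coefficients. Let $\eta_1$ be the composition
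$$
B_0\xrightarrow{\ r\ }C_0(\R)\xrightarrow{\ u\ }M_2(C_0(\R^3))\xrightarrow{\id\otimes\iota}M_2(B_1).
$$
Since $\K_1(C_0(\R^2);\Z_p)=0$, the first map is injective and the last is surjective on $\K_1(\,\cdot\,;\Z_p)$. Again all the groups have order $p$, so $\eta_1$ induces an isomorphism.
\end{proof}

\begin{notion}\label{psi}
For $j=0,1$, consider the three $*$-homomorphisms $B\to M_3(B_j)\subset M_3(B)$ which send $(f_0,f_1)$ to
$$
f_j\oplus0,\qquad 0\oplus\eta_j(f_{1-j}),\qquad f_j\oplus\eta_j(f_{1-j}).
$$
List the resulting six maps as $\psi_1,\dots,\psi_6$, and put $\psi_{m+6}=\psi_m$ for $m\geq1$. Let $\psi_m^+:C(Y)\to M_3(C(Y))$ be the unital extension of $\psi_m$. We use the same symbol for its matrix amplifications.
\end{notion}

\begin{lemma}\label{linear}
There are no automorphisms $S_0$ of $V_0$ and $S_1$ of $V_1$ such that each $S_j$ preserves the kernels of $\psi_{1*},\dots,\psi_{6*}$ on $V_j$ and
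$$
S_1d^0=-d^0S_0,\qquad S_0d^1=d^1S_1 .
$$
\end{lemma}

\begin{proof}
Write the elements of $V_j$ as pairs $(v,w)$, according to \ref{V}. The three maps in \ref{psi} with index $j$ have kernels
$$
\{v=0\},\qquad\{w=0\},\qquad\{v+\eta_{j*}w=0\}.
$$
By Lemma \ref{eta}, these are three distinct lines. An automorphism of a plane which preserves three distinct lines is a scalar, so $S_j=\lambda_j\in\Z_p^\times$. As $d^0\neq0$, we get $\lambda_1=-\lambda_0$. As $d^1\neq0$, we get $\lambda_1=\lambda_0$. This is impossible, since $p$ is odd.
\end{proof}

\begin{notion}\label{construction}
({\bf The algebra $A$}) Choose distinct primes $q_0,q_1,q_2,\dots$, all different from $p$, and a sequence $(y_n)_{n\geq0}$ in $Y$ all of whose tails are dense. Define integers $s_{m,n}$, for $0\leq m\leq n$, by
$$
s_{0,0}=1,\qquad s_{m,n+1}=pq_m\,s_{m,n},\qquad s_{n+1,n+1}=3s_{0,n}.
$$
Let $A_{m,n}=M_{s_{m,n}}(C(Y))$. Let $\gamma_{m,n}:A_{m,n}\to A_{m,n+1}$ be the map in \ref{goodearl} with one identity summand and $pq_m-1$ evaluations at $y_n$. Put
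$$
A_n=\bigoplus_{m=0}^nA_{m,n},
$$
and define unital embeddings $\phi_n:A_n\to A_{n+1}$ by
$$
\phi_n(a_0,\dots,a_n)=\big(\gamma_{0,n}(a_0),\dots,\gamma_{n,n}(a_n),\ \psi^+_{n+1}(a_0)\big).
$$
Then $A=\varinjlim(A_n,\phi_n)$ is a unital AH algebra.

For $m\geq0$, let $D_m=\varinjlim_n(A_{m,n},\gamma_{m,n})$. By \ref{goodearl}, it is unital and simple, it has real rank zero and stable rank one, and
\begin{equation}\label{KD}
\K_0(D_m)\cong\Z[1/(pq_m)]\oplus\Z_p,\qquad \K_j(D_m;\Z_p)=V_j .
\end{equation}
The groups $\K_0(D_m)$ are pairwise non-isomorphic, because $\K_0(D_m)$ is $q_l$-divisible exactly when $l=m$.

For $1\leq m\leq n$, the map $\phi_n$ carries the summand $A_{m,n}$ into $A_{m,n+1}$. So $D_m$ is a unital ideal of $A$ for each $m\geq1$. Moreover, $J=\bigoplus_{m\geq1}D_m$ is the limit of the ideals $\bigoplus_{m=1}^nA_{m,n}$ of $A_n$. We obtain an extension
$$
0\to J\to A\xrightarrow{\ \pi_0\ }D_0\to0 .
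$$
For $m\geq1$, let $\pi_m:A\to D_m$ be multiplication by the unit of $D_m$. For every $m\geq0$ and $n\geq m$, the restriction of $\pi_m$ to $A_n$ is the projection onto $A_{m,n}$.
\end{notion}

\begin{lemma}\label{ranks}
The algebra $A$ has real rank zero and stable rank one.
\end{lemma}

\begin{proof}
Let $e_N$ be the unit of $D_1\oplus\dots\oplus D_N$. These central projections form an approximate unit for $J$, so $\|(1-e_N)c\|\to\|\pi_0(c)\|$ for all $c\in A$.

Let $a\in A$. Since $D_0$ has stable rank one, an arbitrarily small perturbation of $a$ makes $\pi_0(a)$ invertible. Let $c$ be a lift of its inverse. For large $N$, both $(1-e_N)(ac-1)$ and $(1-e_N)(ca-1)$ have norm less than one. Hence $(1-e_N)a$ is invertible in $(1-e_N)A$. The remaining part $e_Na$ is a limit of invertible elements of $D_1\oplus\dots\oplus D_N$. Thus $A$ has stable rank one. If $a$ is self-adjoint, both perturbations can be chosen self-adjoint, since every $D_m$ has real rank zero.
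\end{proof}

\begin{lemma}\label{eventually}
The map $\pi_{0*}:\K_j(A;\Z_p)\to V_j$ is surjective. For every $x\in\K_j(A;\Z_p)$, we have
$$
\pi_{m*}(x)=\psi_{m*}(\pi_{0*}(x))\quad\text{for all sufficiently large }m .
$$
\end{lemma}

\begin{proof}
The composition $B\subset A_0\to A\to D_0$ induces the identification in \eqref{KD}. This proves surjectivity.

By continuity of K-theory, $x$ comes from $\K_j(A_n;\Z_p)$ for some $n$. The map $\gamma_{0,n}$ annihilates the $\C$-summand of $\K_j(A_{0,n};\Z_p)$ and fixes $V_j$. Hence, at every stage after the $n$-th, the zeroth component of $x$ lies in $V_j$ and equals $\pi_{0*}(x)$. If $m\geq n+2$, then the $m$-th component of $x$ at stage $m$ is $\psi_{m*}(\pi_{0*}(x))\in V_j$, by the definition of $\phi_{m-1}$. The later maps do not change this component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $E$ be one of $\mathcal{K}$, $\mathcal{Z}\otimes\mathcal{K}$ and $\mathcal{O}_\infty\otimes\mathcal{K}$. By Lemma \ref{ranks} and \ref{conj}, it suffices to show that $A\otimes E$ has no anti-linear automorphism. The algebra $E$ is simple and nuclear, and the corner embedding $\C\to E$ is a KK-equivalence. We use it to identify the K-groups of $A\otimes E$ and $D_m\otimes E$, with or without coefficients, with those of $A$ and $D_m$. These identifications respect $d^0$, $d^1$ and all the maps $\pi_{m*}$.

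Suppose that $\sigma$ is an anti-linear automorphism of $A\otimes E$.

\smallskip
{\bf Step 1.} We show that $\sigma$ preserves $D_m\otimes E$ for each $m\geq1$. The image $I=\sigma(D_m\otimes E)$ is a simple ideal. If $I$ meets some $D_l\otimes E$ with $l\geq1$ nontrivially, then $I=D_l\otimes E$. Otherwise $I$ is orthogonal to $J\otimes E$, and the quotient map identifies it with a nonzero ideal of the simple algebra $D_0\otimes E$. In both cases $I\cong D_l\otimes E$ for the relevant $l\geq0$. Since $\sigma_*$ is a group isomorphism from $\K_0(D_m)$ onto $\K_0(I)$, we get $l=m$.

It follows that $\sigma$ also preserves $J\otimes E$ and the annihilator of each $D_m\otimes E$. These are the kernels of the maps $\pi_m\otimes\id$. So for every $m\geq0$ there is an anti-linear automorphism $\sigma_m$ of $D_m\otimes E$ with
$$
(\pi_m\otimes\id)\circ\sigma=\sigma_m\circ(\pi_m\otimes\id).
$$

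\smallskip
{\bf Step 2.} Let $S_j$ be the automorphism of $V_j=\K_j(D_0;\Z_p)$ induced by $\sigma_0$. Given $v\in V_j$, choose $x\in\K_j(A;\Z_p)$ with $\pi_{0*}(x)=v$. Apply Lemma \ref{eventually} to $x$ and to $\sigma_*(x)$. For all large $m$ we obtain
$$
\psi_{m*}(S_jv)=\pi_{m*}(\sigma_*x)=\sigma_{m*}(\pi_{m*}x)=\sigma_{m*}(\psi_{m*}v).
$$
The maps $\sigma_{m*}$ are bijective and the sequence $(\psi_m)$ is periodic. Hence $S_j$ preserves the kernels of $\psi_{1*},\dots,\psi_{6*}$. By Proposition \ref{signs}, we also have $S_1d^0=-d^0S_0$ and $S_0d^1=d^1S_1$. This contradicts Lemma \ref{linear}.
\end{proof}

\section{Examples with one ideal}

In this section, the obstruction is the product of the signs around the six-term exact sequence.

\begin{lemma}\label{hexagon}
Let $I$ be an ideal in a $C^*$-algebra $A$. Suppose that each group in the six-term exact sequence is the direct sum of $\Z_{p^2}$ and a rational vector space, possibly zero. Suppose also that the torsion subgroup of $\K_0(I)$ has image of order $p$ in $\K_0(A)$. Then no anti-linear automorphism of $A$ preserves $I$.
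\end{lemma}

\begin{proof}
There are no nonzero homomorphisms, in either direction, between a finite group and a rational vector space. So the six torsion subgroups $G_i$, indexed by $i\in\Z_6$, form an exact sequence with maps $f_i:G_i\to G_{i+1}$. By exactness, the orders of the images of $f_i$ and $f_{i+1}$ have product $p^2$. One of these orders is $p$, and hence all of them are. Choose a generator $g_i$ of each $G_i$. Then
$$
f_i(g_i)=p\,u_i\,g_{i+1}
$$
for some integers $u_i$ prime to $p$.

Let $\sigma$ be an anti-linear automorphism with $\sigma(I)=I$, and write $\sigma_*(g_i)=c_ig_i$ with $c_i$ prime to $p$. By Proposition \ref{sixsigns}, we have $\sigma_*f_i=\varepsilon_if_i\sigma_*$, where exactly one of the six signs $\varepsilon_i$ is negative. Evaluating at $g_i$ gives
$$
c_{i+1}\equiv\varepsilon_ic_i\pmod p .
$$
Going once around the sequence, we get $c_0\equiv-c_0\pmod p$. This is impossible.
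\end{proof}

The following range result is due to R\o rdam.

\begin{proposition}[{\cite[Proposition 5.4]{R}}]\label{range}
Every cyclic six-term exact sequence of countable abelian groups is isomorphic to the six-term sequence of an essential extension of one stable UCT Kirchberg algebra by another.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take six copies of $\Z_{p^2}$, and let all six maps be multiplication by $p$. This sequence is exact. Realize it by an extension
$$
0\to I\to A\to A/I\to0
$$
as in Proposition \ref{range}. Since $I$ is simple and essential and $A/I$ is simple, $I$ is the only nontrivial ideal of $A$. Every anti-linear automorphism of $A\otimes\mathcal{K}$ would therefore preserve $I\otimes\mathcal{K}$. By Lemma \ref{hexagon}, there is none.

For the stably finite example, let $D'$ be the algebra in \ref{goodearl} over $W_{p^2}\vee\Sigma W_{p^2}$ with $k_n=n+2$, and put $D=D'\otimes\mathcal{Z}\otimes\mathcal{K}$. Then
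$$
\K_0(D)\cong\Q\oplus\Z_{p^2},\qquad\K_1(D)\cong\Z_{p^2}.
$$
Let $\mathcal{Q}$ be the universal UHF algebra. By the UCT \cite{RS}, the algebra $D$ is KK-equivalent to $I\oplus\mathcal{Q}$ and to $(A/I)\oplus\mathcal{Q}$. Let $x\in\KK^1(A/I,I)$ be the class of the extension above, and let $x'\in\KK^1(D,D)$ correspond to $x\oplus0$. As $D$ is nuclear and stable, $x'$ is represented by an extension
$$
0\to D\to A'\to D\to0 .
$$
After adding an essential split extension, we may assume that it is essential. Then $A'$ is separable and nuclear and has exactly one nontrivial ideal. It is $\mathcal{Z}$-stable, because $\mathcal{Z}$-stability of separable algebras passes to extensions \cite{TW}.

In the Kasparov category, the exact triangle of this extension is isomorphic to the direct sum of the triangle of $A$ and the triangle of the split extension $\mathcal{Q}\to\mathcal{Q}\oplus\mathcal{Q}\to\mathcal{Q}$. So the hypotheses of Lemma \ref{hexagon} hold, and $A'\otimes\mathcal{K}$ is not self-opposite.

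Finally, let $v$ be an isometry in a matrix algebra over the unitization of $A'$. Its image in the quotient is unitary, since the unitization of $D$ is stably finite. Hence $1-vv^*$ is a projection over the ideal $D$. Its class lies in the image of the index map, which is a torsion group. The faithful trace of $D$ then shows that $1-vv^*=0$. Thus $A'$ is stably finite.
\end{proof}

\section{Self-opposite algebras and groupoid models}

We now show that the examples are sharp in two respects. The first concerns the dimension of the building blocks.

\begin{notion}\label{DGthm}
The total K-theory $\underline{\K}(A)$ is the direct sum of the groups $\K_j(A)$ and $\K_j(A;\Z_n)$. It carries the operations $\rho^j$ and $\beta^j$, together with change-of-coefficient maps, which are induced by continuous maps between the spaces $W_n$. An element is positive if its $\K_0$-component is the class of a projection $e$ and it comes from the total K-theory of the ideal generated by $e$.

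Dadarlat and Gong proved that two unital AH algebras of real rank zero with slow dimension growth are isomorphic whenever there is a graded isomorphism of their total K-theories which preserves these operations, the positive cones and the classes of the units \cite[Theorem 9.1]{DG}.
\end{notion}

\begin{proposition}\label{dimtwo}
Let $A$ be a unital AH algebra of real rank zero, built over finite complexes of bounded dimension. Suppose that the torsion subgroup of $\K_0(A)$, or that of $\K_1(A)$, is annihilated by $2$. Then $A\cong A^{\op}$. In particular, this holds if the complexes have dimension at most two.
\end{proposition}

\begin{proof}
Let $\sigma:A\to\bar A$ be the identity map, and let $s=\pm1$. Define $\tau:\underline{\K}(A)\to\underline{\K}(\bar A)$ to be
$$
\sigma_*\text{ on }\K_0,\qquad-\sigma_*\text{ on }\K_0(\,\cdot\,;\Z_n),\qquad s\sigma_*\text{ on }\K_1,\qquad-s\sigma_*\text{ on }\K_1(\,\cdot\,;\Z_n).
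$$
The algebras $A$ and $\bar A$ have the same projections and the same ideals, and the image of the total K-theory of an ideal is a graded subgroup. Hence $\tau$ preserves the positive cones and the units. It commutes with the change-of-coefficient maps. By Proposition \ref{signs},
$$
\tau\rho^j=\rho^j\tau,\qquad\tau\beta^0=-s\beta^0\tau,\qquad\tau\beta^1=s\beta^1\tau .
$$
The map $\beta^j$ takes its values in the torsion subgroup of $\K_{1-j}$. So by hypothesis $\beta^0=-\beta^0$ for all $n$, or $\beta^1=-\beta^1$ for all $n$. Take $s=1$ in the first case and $s=-1$ in the second, and apply \ref{DGthm}.

For the last statement, note that $\K^1$ of a finite complex of dimension at most two is torsion-free.
\end{proof}

We turn to algebras with finitely many ideals.

\begin{notion}\label{MN}
({\bf Algebras over a finite space} \cite{MN}) Let $X$ be a finite $T_0$-space, and let $U_x$ be the smallest open set containing $x\in X$. A $C^*$-algebra $A$ over $X$ has an ideal $A(U)$ for each open set $U$, and a subquotient $A(Z)$ for each locally closed set $Z$. In particular, $A(x)=A(U_x)/A(U_x\setminus\{x\})$. Let $P_x$ be the algebra $\C$ placed at $x$. We use the following facts.

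(i) The separable $C^*$-algebras over $X$ form a triangulated category $\KK(X)$ with countable direct sums, and the functors $A\mapsto\K_*(A(Z))$ are homological.

(ii) There are natural isomorphisms $\KK_*(X;P_x,A)\cong\K_*(A(U_x))$.

(iii) Let $\mathcal{B}(X)$ be the localizing subcategory generated by the objects $P_x$. A nuclear algebra over $X$ belongs to $\mathcal{B}(X)$ if every $A(x)$ satisfies the UCT.

(iv) A morphism $A\to B$ in $\mathcal{B}(X)$ is invertible if it induces isomorphisms $\K_*(A(x))\to\K_*(B(x))$ for all $x$.

Conjugation of algebras and of Kasparov cycles defines an autoequivalence $A\mapsto\bar A$ of $\KK(X)$. It commutes with suspensions, mapping cones and direct sums, and it fixes each $P_x$ up to isomorphism. So it preserves exact triangles and the class $\mathcal{B}(X)$. The identification $\K_0(\bar A(Z))=\K_0(A(Z))$ is natural on $\KK(X)$.

We call an object \emph{free} if it is a countable direct sum of objects $P_x$. We call $F$ \emph{even} if $\K_1(F(x))=0$ for all $x$. By induction on the number of points, we then have $\K_1(F(Z))=0$ for all locally closed $Z$. Free objects are even. Finally, let $M(F)$ be the diagram formed by the groups $\K_0(F(U_x))$ and the maps induced by the inclusions $U_x\subset U_y$.
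\end{notion}

The next lemma is a special case of Bentmann's universal coefficient theorem \cite{Be}. We include the short proof.

\begin{lemma}\label{even}
Let $F$ and $G$ be even objects of $\mathcal{B}(X)$. Then the natural map
$$
\KK_0(X;F,G)\to\mathrm{Hom}(M(F),M(G))
$$
is bijective.
\end{lemma}

\begin{proof}
The diagram $M(P_x)$ is freely generated by one element at $x$. So the statement holds for free $F$, by \ref{MN}(ii).

In general, use \ref{MN}(ii) to choose a free object $Q$ and a morphism $Q\to F$ such that $M(Q)\to M(F)$ is surjective. Complete it to an exact triangle $Q'\to Q\to F$. Since $F$ is even, $\K_0(F(U_x))\to\K_0(F(x))$ is surjective, and hence so is $\K_0(Q(x))\to\K_0(F(x))$. It follows that $Q'$ is even. Moreover, $\K_0(Q'(x))$ embeds in $\K_0(Q(x))$, so it is a free abelian group.

For each $x$, choose a basis of $\K_0(Q'(x))$ and lift it to $\K_0(Q'(U_x))$. These lifts define a morphism from a free object to $Q'$, which is invertible by \ref{MN}(iv). So we may assume that $Q'$ is free. Then $\KK_1(X;Q',G)=0$, because $G$ is even. Therefore
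$$
0\to\KK_0(X;F,G)\to\KK_0(X;Q,G)\to\KK_0(X;Q',G)
$$
is exact. On the other hand, $M(F)$ is the cokernel of $M(Q')\to M(Q)$. The statement for $F$ now follows from the statements for $Q$ and $Q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Regard $A$ as an algebra over $X=\mathrm{Prim}(A)$. It belongs to $\mathcal{B}(X)$ by \ref{MN}(iii). Choose a free object $P$ and a morphism $g:P\to A$ such that $M(g)$ is surjective. Complete it to an exact triangle
$$
F\xrightarrow{\ f\ }P\xrightarrow{\ g\ }A .
$$
Since $A$ has real rank zero, the maps $\K_0(A(U_x))\to\K_0(A(x))$ are surjective \cite{BP}. Thus $\K_0(P(x))\to\K_0(A(x))$ is surjective for each $x$. Together with $\K_1(P(x))=0$, this shows that $F$ is even.

Conjugation gives an exact triangle $\bar F\to\bar P\to\bar A$ with maps $\bar f$ and $\bar g$, and
$$
M(\bar F)=M(F),\qquad M(\bar P)=M(P),\qquad M(\bar f)=M(f).
$$
By Lemma \ref{even}, there are isomorphisms $\alpha:F\to\bar F$ and $\alpha':P\to\bar P$ which induce the identity on $M$. By the same lemma, $\bar f\circ\alpha=\alpha'\circ f$. Hence there is an isomorphism $\theta:A\to\bar A$ in $\KK(X)$ with $\theta\circ g=\bar g\circ\alpha'$.

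The group $\K_0(P)$ is generated by the images of the groups $\K_0(P(U_x))$, so $\alpha'$ induces the identity on it. The map $\K_0(P)\to\K_0(A)$ is surjective, as $\K_1(F)=0$. Therefore $\theta$ induces the identity $\K_0(A)=\K_0(\bar A)$.

Kirchberg's classification theorem \cite{Ki,Ga} states that a $\KK(X)$-equivalence between stable, separable, nuclear, $\mathcal{O}_\infty$-stable algebras with primitive ideal space $X$ is induced by an isomorphism. So $\theta$ lifts to an isomorphism $A\otimes\mathcal{K}\to\bar A\otimes\mathcal{K}$. This settles the stable case. If $A$ is unital, then $1\otimes e_{11}\in\bar A\otimes\mathcal{K}$ and the image of $1\otimes e_{11}\in A\otimes\mathcal{K}$ are full, properly infinite projections with the same $\K_0$-class. They are equivalent by \cite{Cu}, and hence $A\cong\bar A$.
\end{proof}

We finish with the consequences of the examples.

\begin{corollary}\label{groupoid}
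None of the algebras in Theorems \ref{thmA} and \ref{thmB} is stably isomorphic to the full or reduced $C^*$-algebra of a locally compact groupoid with a Haar system, or to the complexification of a real $C^*$-algebra.
\end{corollary}

\begin{proof}
Groupoid $C^*$-algebras are self-opposite \cite{BS}, and a complexification has an anti-linear automorphism of order two. An algebra which is stably isomorphic to a self-opposite algebra is stably isomorphic to its own opposite.
\end{proof}

\begin{remark}
Let $A$ be one of these algebras. Then $A$ and $\bar A$ are isomorphic as real $C^*$-algebras. In particular, they are isomorphic as rings, their unitary groups are isometrically isomorphic, and $C(Y,A)$ and $C(Y,\bar A)$ have the same Cuntz semigroup for every compact space $Y$. Thus none of these invariants is complete for AH algebras of real rank zero and bounded dimension, or for extensions of UCT Kirchberg algebras.
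\end{remark}

\begin{remark}
Lemma \ref{hexagon} also restricts the range of the six-term sequence. If $U$ is an open invariant set of units in a locally compact Hausdorff groupoid $\mathcal{G}$ with a Haar system, then pointwise conjugation is an anti-linear automorphism of $C^*(\mathcal{G})$ which preserves the ideal $C^*(\mathcal{G}|_U)$. So the exact sequence used in the proof of Theorem \ref{thmB} does not arise from any such pair. In particular, it does not arise from a pair of compact spaces.
\end{remark}

The algebra $A\otimes\mathcal{O}_\infty$ in Theorem \ref{thmA} has only countably many primitive ideals. Comparing it with Theorem \ref{thmC} leads to the following question.

\begin{question}
For which infinite primitive ideal spaces does the conclusion of Theorem \ref{thmC} remain true, assuming that all ideals satisfy the UCT?
\end{question}

\end{document}
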